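\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Sharp interaction estimates and the limiting energy\\
for cavitation at the critical exponent}
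\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy $\int|Du|^n$ of incompressible, invertible deformations that
open cavities of volumes $v_1,\dots,v_m$ from small holes in a domain of $\R^n$.
For two nearby cavities with volume ratio $t\le1$, Henao and Serfaty bounded the
coefficient of the logarithmic interaction energy from below by a multiple of
$t^{n/(n-1)}$ and from above by a multiple of $t^{1/(2n)}$. We show that the correct
power is $t^{2n/(2n+1)}$. This follows from a lower bound with three regimes, each of
which is optimal up to a dimensional constant. The lower bound extends to any number
of holes of different radii. In the plane we go further. For any number of holes whose
radii and mutual distances are powers of $\ep$, we identify the exact coefficient of
$|\log\ep|$ in the minimal energy as the value of an isoperimetric problem for nested
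sets. For two cavities it is solved by a weighted double bubble. The corresponding
limit holds in every dimension among strong limits of diffeomorphisms.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

An incompressible solid that is pulled hard enough in all directions makes room by
opening cavities. The study of this phenomenon goes back to Gent and Lindley \cite{GL}
and Ball \cite{Ba}, and its variational theory to M\"uller and Spector \cite{MS}. Henao
and Serfaty \cite{HS} observed that, when the energy grows like $|Du|^n$ in dimension
$n\ge2$, a cavity has a logarithmic cost, like a Ginzburg--Landau vortex \cite{BBH}. The
interaction between cavities then becomes accessible to asymptotic analysis.

Their model is the following. Let $\Omega\subset\R^n$ be open and bounded, and remove
from it $m$ closed balls $\overline B(a_i,\ep_i)\subset\Omega$:
\begin{equation}\label{eq:holes}
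\Omega_\ep:=\Omega\setminus\bigcup_{i=1}^m\overline B(a_i,\ep_i),\qquad
|a_i-a_j|>2\max\{\ep_i,\ep_j\}\quad(i\neq j).
\end{equation}
We call $u\in W^{1,n}(\Omega_\ep,\R^n)$ \emph{admissible} if it satisfies the
invertibility condition INV and $\Det Du=\mathcal L^n$ in $\Omega_\ep$ (see Section
\ref{se:degree}). The $i$-th hole then becomes a cavity of volume
$\omega_n\ep_i^n+v_i$, where $\omega_n$ is the volume of the unit ball. We refer to
$v_i$ as the cavity volume. The energy in a set $A$ is
\[
\cE(u;A):=\frac1n\int_A\left(\left|\frac{Du}{\sqrt{n-1}}\right|^n-1\right)\dd x .
\]

Let $m=2$, $v_1\ge v_2$, $V=v_1+v_2$, $d=|a_1-a_2|$ and $a=\frac{a_1+a_2}2$, and suppose
that $R>d$ and $B(a,R)\subset\Omega$. The main result of \cite{HS}, Theorem~1
there,\footnote{We use the numbering of the arXiv version. The conditions $R>d$ and
$d>2\max\ep_i$ are not in that statement, but they are implicit in the choice of
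annuli in its proof.} is that $\cE(u;\Omega_\ep\cap B(a,R))$ exceeds
$\sum_iv_i\log\frac R{2\ep_i}$ by at least
\begin{equation}\label{eq:HS}
cV\left(\Big(\frac{v_2}V\Big)^{\frac n{n-1}}-\frac{\omega_nd^n}V\right)_+
\log\min\left\{\Big(\frac V{2^n\omega_nd^n}\Big)^{\frac1{n^2}},\ \frac Rd,\
\frac d{\max\{\ep_1,\ep_2\}}\right\}.
\end{equation}
When $\log\frac Rd$, $\log\frac d{\ep_1}$ and $\log\frac d{\ep_2}$ are comparable, the
upper bound \cite[Theorem~2]{HS} carries the power $\frac1{2n}$ of the volume ratio
instead of $\frac n{n-1}$. The mismatch between the two bounds, and the case of more
than two cavities, are discussed and left open in \cite[Sections 1.2--1.3]{HS}.

The closest later work is that of Ca\~nulef-Aguilar and Henao \cite{CH}. For any number
of fixed cavitation points in a disk, they give a geometric condition under which the
minimal energy is $\sum_iv_i|\log\ep|+O(1)$ and the cavities become round. To our
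knowledge \eqref{eq:HS} has not been improved. Nor has the leading coefficient of the
energy been found in any situation where the interaction contributes to it. These are
the two questions that we address.

\subsection{Method and main results: energy lower bounds}

For $v_1\ge v_2>0$, $t:=v_2/v_1$ and $L,L'\ge0$, define
\begin{equation}\label{eq:I}
\cI(v_1,v_2;L,L'):=v_1\min\left\{t^{\frac{n-1}n}L,\quad
t^{\frac{2n}{2n+1}}L^{\frac n{2n+1}}(L')^{\frac{n+1}{2n+1}},\quad L'\right\}.
\end{equation}
The three terms correspond to three shapes of the smaller cavity: a ball, a thin lens
lying against the larger cavity, and a shell wrapped around it.

\begin{theorem}[Lower bound]\label{th:two}
Let $n\ge2$ and $m=2$, and let $a,d,R$ be as above. Let $u$ be admissible with
$v_1\ge v_2>0$, and set
\[
L_0:=\log_+\frac{\min\{R,(v_2/\omega_n)^{1/n}\}}d,\qquad
L_i:=\log\frac d{2\ep_i}\quad(i=1,2).
\]
Then, with $c>0$ depending only on $n$,
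\[
\cE(u;\Omega_\ep\cap B(a,R))\ge v_1\log\frac R{2\ep_1}+v_2\log\frac R{2\ep_2}
+c\,\cI\big(v_1,v_2;\min\{L_0,L_1\},L_2\big).
\]
In particular, the last term is at least
$c\,v_1(v_2/v_1)^{\frac{2n}{2n+1}}\min\{L_0,L_1,L_2\}$.
\end{theorem}

This contains \eqref{eq:HS}. Indeed, whenever the prefactor in \eqref{eq:HS} is positive
we have $v_2/(\omega_nd^n)>(V/(\omega_nd^n))^{1/n}$, so $L_0$ dominates the smaller of
the first two logarithms there. The factor $2$ in $L_1,L_2$ is also produced by the proof
in \cite{HS}, and it only affects $c$ once $d\ge4\max\ep_i$. In the plane the power $t^2$
is replaced by $t^{4/5}$. Since the new exponent is less than $1$, for comparable
logarithms the interaction costs much more than the small cavity would cost on its own.

For more cavities, one has to say which groups of holes look like a single hole at some
scale. Fix $R>\max\ep_i$ with $B(a_i,R)\subset\Omega$ for all $i$. For nonempty
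$I\subset\{1,\dots,m\}$ let $v_I:=\sum_{i\in I}v_i$, $a_I:=a_{\min I}$ and
\begin{equation}\label{eq:radii}
\rho_I:=\begin{cases}\ep_i,&I=\{i\},\\ 2\max_{i,j\in I}|a_i-a_j|,&\#I\ge2,\end{cases}
\qquad R_I:=\min\Big\{R,\min_{i\in I,\,j\notin I}\frac{|a_i-a_j|}2\Big\},\qquad
L_I:=\log_+\frac{R_I}{\rho_I}.
\end{equation}

\begin{theorem}\label{th:many}
There exist $c,\eta>0$, depending only on $n$ and $m$, with the following property. Let
$u$ be admissible with all $v_i>0$. Let $I=J_1\cup\dots\cup J_k$, $k\ge2$, be a partition
of a subset of $\{1,\dots,m\}$, with $v_{J_1}\ge\dots\ge v_{J_k}$. Set
$L_I^*:=\log_+\big(\min\{R_I,(\eta v_{J_2}/\omega_n)^{1/n}\}/\rho_I\big)$. Then
\[
\cE(u;\Omega_\ep)\ge\sum_{i=1}^mv_i\log\frac R{4^{m-1}(m-1)!\,\ep_i}
+c\,\cI\Big(v_{J_1},v_{J_2};\min\{L_I^*,L_{J_1}\},\min_{j\ge2}L_{J_j}\Big).
\]
\end{theorem}

The first term replaces $\sum_iv_i\log\frac1{\sum_j\ep_j}$ in
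\cite[Proposition~1.1]{HS} by $\sum_iv_i\log\frac1{\ep_i}$, as was suggested there.

We follow \cite{HS} in bounding the energy on a sphere by the perimeter of its image.
The difference is that we do not pass to Fraenkel asymmetries, which do not detect how
thin a set is. We work with the \emph{deficit}
\[
\Delta(E):=Q(E)-|E|\ge0,\qquad
Q(E):=\omega_n\Big(\frac{\Per E}{n\omega_n}\Big)^{\frac n{n-1}},
\]
and prove the following substitute for \cite[Proposition~1.2]{HS}.

\begin{proposition}\label{pr:def}
For $n,k\ge2$ there exist $c>0$ and $\eta\in(0,1]$, with $\eta=1$ if $k=2$, such that the
following holds. Let $v_1\ge\dots\ge v_k>0$. Let $E_1,\dots,E_k$ be disjoint subsets of
$E_0\subset\R^n$, all of finite perimeter, with $|E_j|\ge v_j$ for $j\ge1$ and
$|E_0|\le\sum_jv_j+\eta v_2$. Then, for all $L,L'\ge0$,
\[
L\big(\Delta(E_0)+\Delta(E_1)\big)+L'\sum_{j\ge2}\Delta(E_j)\ge c\,\cI(v_1,v_2;L,L').
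\]
\end{proposition}

The idea is that a set $E_2$ of small perimeter is concentrated. It therefore forces a
bump on $\partial E_0$ or a dent on $\partial E_1$. The slope of that bump or dent is
controlled by the deficit, through an inequality of Fusco and Julin \cite{FJ}.

\subsection{Method and main results: upper bound}\label{se:introUB}

In the remaining statements we consider a Dirichlet problem. The domain $\Omega$ is
smooth and has connected boundary, and $g:\overline\Omega\to\overline{\Omega'}$ is a smooth
orientation-preserving diffeomorphism. The volumes $v_i>0$ are fixed, with
$\sum_iv_i=|\Omega'|-|\Omega|$. The holes depend on a parameter $\ep\to0$, their centres
stay in a compact subset of $\Omega$, and
\begin{equation}\label{eq:power}
\ep_i\simeq\ep^{\alpha_{ii}},\qquad |a_i-a_j|\simeq\ep^{\alpha_{ij}},\qquad
\alpha_{ii}>0,\quad 0\le\alpha_{ij}<\alpha_{ii}\quad(j\ne i).
\end{equation}
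Here $\simeq$ means that the ratio stays between two positive constants. Then
$L_I=\ell_I|\log\ep|+O(1)$, where
\[
\ell_I:=\Big(\min_{i,j\in I}\alpha_{ij}-\max_{i\in I,\,j\notin I}\alpha_{ij}\Big)_+
\qquad(\max\varnothing:=0).
\]
The elements of $\cT:=\{I:\ell_I>0\}$ are called \emph{clusters}. Every singleton is a
cluster, and two clusters are either nested or disjoint. Let $B$ be the open unit ball
and $\S=\partial B$.

\begin{definition}\label{df:W}
A nested family is a family $(w_I)_{I\in\cT}$ of smooth orientation-preserving embeddings
$w_I:\overline B\to\Omega'$ such that $w_J(\overline B)\subset w_I(B)$ if $J\subsetneq I$,
and $w_I(\overline B)\cap w_J(\overline B)=\varnothing$ if $I\cap J=\varnothing$. With
$D_\tau$ the tangential gradient, set
\[
\cJ(w):=\omega_n\fint_\S\left|\frac{D_\tau w}{\sqrt{n-1}}\right|^n,\qquad
W_\eta:=\inf\sum_{I\in\cT}\ell_I\cJ(w_I),\qquad W:=\lim_{\eta\downarrow0}W_\eta .
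\]
The infimum is over nested families with $\big||w_I(B)|-v_I\big|\le\eta$ for all $I$.
\end{definition}

Neither $\ep$ nor the constraint on the Jacobian appears in this problem. If $n=2$, the
best parametrization of a curve has constant speed, and the quantity to be minimized is
$\frac1{4\pi}\sum_I\ell_I(\Per w_I(B))^2$.

Let $\mu_\ep$ be the infimum of $\cE(u;\Omega_\ep)$ over admissible $u$ with $u=g$ on
$\partial\Omega$ and cavity volumes $v_1,\dots,v_m$. Call $u$ \emph{smoothable} if it is
a strong $W^{1,n}(\Omega_\ep)$ limit of smooth orientation-preserving embeddings of
$\overline\Omega$ into $\Omega'$, not necessarily incompressible. Let
$\mu_\ep^s\ge\mu_\ep$ be the same infimum restricted to smoothable maps.

\begin{theorem}[Upper bound]\label{th:UB}
For all $n\ge2$ and $m\ge1$,
\[
\limsup_{\ep\to0}\frac{\mu_\ep^s}{|\log\ep|}\le W<\infty .
\]
The test maps can be taken to be bi-Lipschitz homeomorphisms.
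\end{theorem}

The difficulty is that a nested family leaves gaps of small but fixed volume between its
surfaces, whereas the volume of the material available to fill them tends to zero with
$\ep$. We first collapse the gaps by a $1$-Lipschitz map built from optimal transport.
We then give them exactly the right Jacobian by moving points along parallel lines.

Testing Definition \ref{df:W} with a ball, a lens and a shell shows that Theorem
\ref{th:two} is optimal in each of its regimes. When $m=2$ and $\alpha_{12}>0$ we use the
index $0$ for the cluster $\{1,2\}$. Thus $\ell_0=\alpha_{12}$ and
$\ell_i=\alpha_{ii}-\alpha_{12}$ are three arbitrary positive numbers.

\begin{corollary}\label{co:sharp}
Let $n\ge2$, $m=2$, $\alpha_{12}>0$ and $v_1\ge v_2$. Suppose that $\Omega'$ contains a
closed ball of volume $2^nv_1$. Then, for all small $\ep$,
\[
c\,\cI\big(v_1,v_2;\min\{\ell_0,\ell_1\},\ell_2\big)\le
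\frac{\mu_\ep-\sum_iv_i\log\frac1{\ep_i}}{|\log\ep|}\le
C\,\cI\big(v_1,v_2;\min\{\ell_0,\ell_1\},\ell_2\big),
\]
where $c,C>0$ depend only on $n$.
\end{corollary}

\subsection{Convergence results}

The upper bound of Theorem \ref{th:UB} is exact.

\begin{theorem}\label{th:limit}
In the setting of Section \ref{se:introUB}, let $m$ be arbitrary. If $n=2$, then
\[
\lim_{\ep\to0}\frac{\mu_\ep}{|\log\ep|}=W .
\]
For every $n\ge2$, $\lim_{\ep\to0}\mu^s_\ep/|\log\ep|=W$.
\end{theorem}

\begin{corollary}\label{co:bubble}
\begin{enumerate}[i)]
\item For all $n$ and $m$, $W\ge\sum_i\alpha_{ii}v_i$. Equality holds if and only if
$\alpha_{ij}=0$ for all $i\ne j$ and $\Omega'$ contains disjoint open balls of volumes
$v_1,\dots,v_m$.
\item Let $n=m=2$ and $\alpha_{12}>0$. For disjoint sets $F_1,F_2\subset\R^2$ of areas
$v_1,v_2$, write $P_i=\Per F_i$ and $P_0=\Per(F_1\cup F_2)$. The minimum of
\begin{equation}\label{eq:bubble}
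\frac{\ell_0P_0^2+\ell_1P_1^2+\ell_2P_2^2}{4\pi}
\end{equation}
is attained by a double bubble made of three circular arcs with common endpoints (the
middle arc may be a segment). The arcs are in equilibrium when the one between regions
$i$ and $j$ has tension $\ell_iP_i+\ell_jP_j$, region $0$ being the exterior. If
$\Omega'$ contains a copy of this bubble, then $\mu_\ep/|\log\ep|$ converges to the
minimum of \eqref{eq:bubble}.
\end{enumerate}
\end{corollary}

Part ii) relies on Lawlor's theorem on weighted double bubbles \cite{La}.

\subsection{Additional comments and remarks}

Corollary \ref{co:sharp} settles, at the order $|\log\ep|$, two points raised in
\cite[Section~1.3]{HS}. For comparable volumes the interaction involves
$\log\frac d{\max\ep_i}$ and not $\sum_i\log\frac d{\ep_i}$, and the moon-shaped cavities
predicted there achieve this. The term $V\log\frac Rd$ of their upper bound, on the other
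hand, can be reduced by the factor $t^{(n-1)/n}$.

Theorems \ref{th:two} and \ref{th:many} hold for all values of the parameters, but our
upper bound is asymptotic. Its error $o(|\log\ep|)$ is not claimed to be uniform in the
volumes, so it does not replace the explicit error terms in the constructions of
\cite{HS,CH}. For $n\ge3$ we do not know whether $\mu_\ep$ and $\mu_\ep^s$ have the same
leading coefficient. This does not affect Theorems \ref{th:two}--\ref{th:UB} or Corollary
\ref{co:sharp}.

\subsection{Plan of the paper}

Section \ref{se:prelim} collects the results that we quote. Theorems \ref{th:two} and
\ref{th:many} and Proposition \ref{pr:def} are proved in Section \ref{se:LB}. Theorem
\ref{th:UB} and Corollary \ref{co:sharp} are proved in Section \ref{se:UB}, and Theorem
\ref{th:limit} and Corollary \ref{co:bubble} in Section \ref{se:limit}.

\section{Notation and preliminaries}\label{se:prelim}

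\subsection{General notation}

We write $\log_+=\max\{\log,0\}$, $B_r=B(0,r)$, and $\one_E$ for the indicator of $E$.
Integrals over hypersurfaces are taken with respect to $\mathcal H^{n-1}$, and
$|\Gamma|=\mathcal H^{n-1}(\Gamma)$ for $\Gamma\subset\S$. We abbreviate $w_{\{i\}}$ to
$w_i$. The positive constants $c,C$ may change from line to line.

\subsection{Perimeter and deficit}

The reduced boundary of $F$ is denoted by $\partial^*F$ and its outer normal by $\nu$. We
refer to \cite{Ma} for sets of finite perimeter. The deficit scales like a volume, and
$\Per F-n\omega_n\le n\Delta(F)$ if $|F|=\omega_n$. We use the following strong form of
the inequality of Fusco, Maggi and Pratelli \cite{FMP}.

\begin{proposition}[Fusco--Julin \cite{FJ}]\label{pr:FJ}
If $F$ has finite perimeter and $|F|=\omega_n$, there is $y\in\R^n$ with
\[
|F\triangle B(y,1)|^2+\int_{\partial^*F}\Big|\nu-\frac{x-y}{|x-y|}\Big|^2\le C(n)\Delta(F).
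\]
\end{proposition}

\subsection{Degree and topological image}\label{se:degree}

Let $u\in W^{1,n}(\Omega_\ep,\R^n)$. For each $x$ and a.e.\ $r$ with
$\partial B(x,r)\subset\Omega_\ep$, the map $u$ is continuous on $\partial B(x,r)$. The
topological image $E(x,r)$ is the open set where $\deg(u,\partial B(x,r),\cdot)\ne0$.
Condition INV \cite{MS}, in the form of \cite[Section~2.3]{HS}, requires for each $x$ and
a.e.\ such $r$ that $u(z)\in E(x,r)$ for a.e.\ $z\in\Omega_\ep\cap B(x,r)$, and
$u(z)\notin E(x,r)$ for a.e.\ $z\in\Omega_\ep\setminus B(x,r)$. The distributional
determinant is $\Det Du=\frac1n\div((\cof Du)^Tu)$. An admissible map has $\det Du=1$
a.e. Hence $|Du|^2\ge n$, and the integrand of $\cE$ is positive.

\begin{proposition}[{\cite{MS}; \cite[Propositions 2.1, 2.2 and (3.4)]{HS}}]\label{pr:top}
Let $u$ be admissible. For each $x$, almost every $r$ with $\overline B(x,r)\subset\Omega$
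and $\partial B(x,r)\subset\Omega_\ep$ is a \emph{good} radius, in the following sense.
The degree equals $1$ on $E(x,r)$, and
\[
\Per E(x,r)=\int_{\partial B(x,r)}|(\cof Du)\nu|,\qquad
|E(x,r)|=\frac1n\int_{\partial B(x,r)}u\cdot(\cof Du)\nu
=\omega_nr^n+\sum_{a_i\in B(x,r)}v_i .
\]
Moreover, nested balls with good radii have nested topological images, and disjoint
ones have disjoint topological images.
\end{proposition}

\subsection{Smooth and piecewise smooth maps}\label{se:maps}

We use four classical facts.
\begin{enumerate}[(F1)]
\item (Disc theorem, \cite[Chapter 8, Section 3]{Hi}.) Two smooth orientation-preserving
embeddings of a finite disjoint union of closed $n$-balls into a connected open subset of
$\R^n$, $n\ge2$, differ by a compactly supported diffeomorphism of that set.
\item (Dacorogna--Moser \cite{DM}.) Let $D$ be a smooth bounded connected domain, and let
$f_0,f_1>0$ be Lipschitz on $\overline D$ with the same integral. There is a field $X$
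with $\div X=f_0-f_1$, $X=0$ on $\partial D$ and
$\|X\|_{C^{1,1/2}}\le C(D)\|f_0-f_1\|_{C^{0,1/2}}$. The time-one flow $\phi$ of the
Lipschitz field $X/((1-s)f_0+sf_1)$ satisfies $(f_1\circ\phi)\det D\phi=f_0$. We say that
$\phi$ \emph{transports} $f_0$ to $f_1$. It is smooth if the data are. The same
construction works on $\S$, with $X$ the gradient of a solution of Poisson's equation.
\item A bounded open convex set has a positive Lipschitz radial function about any of its
points. Smoothing this function from below, we exhaust the set by images of smooth
embeddings of $\overline B$ whose restrictions to $\S$ are uniformly Lipschitz.
\item The flow of a smooth field pointing strictly inwards along $\partial\Omega'$ maps
$\overline{\Omega'}$, at small time $s$, to a subset of $\Omega'$ at distance at least $cs$
from $\partial\Omega'$. It tends to $\id$ in $C^1$ as $s\to0$.
\end{enumerate}
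By (F2) we may and do assume that $\det Dg=1$ near $\partial\Omega$, without changing $g$
on $\partial\Omega$.

A homeomorphism of $\R^n$ is called \emph{tame} if it belongs to the group generated by
the maps $f$ with $\Lip(f-\id)<1$. Suppose that $(f_s)_{0\le s\le1}$ is a path of
uniformly bi-Lipschitz homeomorphisms, continuous for the Lipschitz seminorm, with
$f_0=\id$. Then $f_1$ is tame, since
$f_{s'}\circ f_s^{-1}-\id=(f_{s'}-f_s)\circ f_s^{-1}$. This applies to flows of Lipschitz
fields. By mollifying each factor, we see that a tame map is a limit, locally uniformly
and strongly in $W^{1,n}_{\rm loc}$, of smooth orientation-preserving diffeomorphisms with
bounded bi-Lipschitz constants. Indeed, this kind of convergence is preserved by
composition and inversion.

The \emph{cells} of a finite family $\cP$ of hyperplanes are the components of
$\R^n\setminus\bigcup\cP$. They are convex. A map is \emph{piecewise smooth}, or
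\emph{piecewise affine}, for $\cP$ if on each cell it agrees with a smooth, or affine, map
of $\R^n$. We write $\|f\|_\cP:=\|f\|_{L^\infty}+\max_T\Lip(f|_T)$, where $T$ runs over
the cells.

\section{Lower bounds}\label{se:LB}

We start from the estimate behind \cite[Lemma 3.1]{HS}, keeping the full deficit.

\begin{lemma}\label{le:basic}
If $u$ is admissible and $r$ is a good radius at $x$, then
\[
\frac1n\int_{\partial B(x,r)}\left(\left|\frac{Du}{\sqrt{n-1}}\right|^n-1\right)\ge
\frac1r\Big(\sum_{a_i\in B(x,r)}v_i+\Delta(E(x,r))\Big).
\]
\end{lemma}

\begin{proof}
The arithmetic--geometric mean inequality gives
$|(\cof Du)\nu|\le|D_\tau u/\sqrt{n-1}|^{n-1}$. By H\"older's inequality and Proposition
\ref{pr:top},
\begin{equation}\label{eq:QJ}
Q(E(x,r))\le\cJ\big(u(x+r\,\cdot)\big)\le
\frac rn\int_{\partial B(x,r)}\left|\frac{Du}{\sqrt{n-1}}\right|^n .
\end{equation}
Now subtract $\omega_nr^n$ and use the formula for $|E(x,r)|$.
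\end{proof}

The same computation gives $Q(w(B))\le\cJ(w)$ for every smooth embedding $w$ of
$\overline B$. In the next two subsections we assume Proposition \ref{pr:def}. It is
proved in Section \ref{se:deficits}.

\subsection{The case of multiple cavities: proof of Theorem \ref{th:many}}\label{se:many}

{\it Step 1: the annuli.} For each $I$ with $L_I>0$ let
$A_I:=\{\rho_I<|x-a_I|<R_I\}$. By \eqref{eq:holes}, the holes with index in $I$ lie in
$\overline B(a_I,\rho_I)$ and the others lie outside $B(a_I,R_I)$. Thus
$A_I\subset\Omega_\ep$.

Let $I\ne J$ with $L_I,L_J>0$. If $I$ and $J$ met and neither contained the other, we
would have $R_I\le\rho_J/4<R_J$ and $R_J\le\rho_I/4<R_I$, which is absurd. If
$I\cap J=\varnothing$, then $R_I+R_J\le|a_I-a_J|$. If $J\subsetneq I$, then
$R_J\le\rho_I/4$ and $|a_J-a_I|\le\rho_I/2$, so $B(a_J,R_J)\subset B(a_I,\rho_I)$. Hence
the annuli are disjoint, and Lemma \ref{le:basic} gives
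\begin{equation}\label{eq:annuli}
\cE(u;\Omega_\ep)\ge\sum_iv_i\sum_{I\ni i}L_I
+\sum_{I:\,L_I>0}\int_{\rho_I}^{R_I}\Delta(E(a_I,r))\frac{\dd r}r .
\end{equation}

{\it Step 2: the leading term.} Fix $i$. For $s\in(\ep_i,R)$, join two indices when the
corresponding centres are at distance less than $2s$, and let $I(s)$ be the component of
$i$. If $I(s)=I$, then $s\le R_I$, and also $\rho_I\le4(\#I-1)s$ when $\#I\ge2$. The
measure of $\{s:I(s)=I\}$ with respect to $\frac{\dd s}s$ is therefore at most
$L_I+\log(4(\#I-1))$ if $\#I\ge2$, and at most $L_I$ if $I=\{i\}$. As $I(s)$ increases
with $s$, it takes at most one value of each cardinality. Thus
\[
\log\frac R{\ep_i}\le\sum_{I\ni i}L_I+\log\big(4^{m-1}(m-1)!\big).
\]

{\it Step 3: the interaction.} Let $I,J_1,\dots,J_k$ be as in the statement. We may assume
that $L_I^*$ and all the $L_{J_j}$ are positive, since otherwise $\cI=0$. Choose good radii
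$r_0\in(\rho_I,e^{L_I^*}\rho_I)$ and $r_j\in(\rho_{J_j},R_{J_j})$ at which the deficit does
not exceed its mean for $\frac{\dd r}r$ on that interval. Put $E_0=E(a_I,r_0)$ and
$E_j=E(a_{J_j},r_j)$. The last sum in \eqref{eq:annuli} is at least
$L_I^*\Delta(E_0)+\sum_jL_{J_j}\Delta(E_j)$. By Proposition \ref{pr:top}, the $E_j$ are
disjoint subsets of $E_0$, with $|E_j|\ge v_{J_j}$ and
$|E_0|=v_I+\omega_nr_0^n\le v_I+\eta v_{J_2}$. Take for $\eta$ the smallest of the
constants of Proposition \ref{pr:def} for $k\le m$. That proposition then gives the
result. \qed

\subsection{The case of two cavities: proof of Theorem \ref{th:two}}

We use the three annuli of \cite{HS}, namely $\{\ep_i<|x-a_i|<d/2\}$ for $i=1,2$ and
$\{d<|x-a|<R\}$. Integrating Lemma \ref{le:basic} and selecting radii as in Step 3 above,
we obtain
\[
\cE(u;\Omega_\ep\cap B(a,R))\ge\sum_{i=1}^2v_i\log\frac R{2\ep_i}+\sum_{j=0}^2L_j\Delta(E_j).
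\]
Here $E_i=E(a_i,r_i)$ and $E_0=E(a,r_0)$. We may assume $L_0>0$, and then
$\omega_nr_0^n\le v_2$. So $|E_0|\le v_1+2v_2$, and Proposition \ref{pr:def} applies with
$k=2$ and $\eta=1$. The last assertion of the theorem holds because
$\frac{n-1}n<\frac{2n}{2n+1}$. \qed

\subsection{Estimate on the deficits}\label{se:deficits}

We first put Proposition \ref{pr:FJ} in a form that also controls the position of the
boundary.

\begin{lemma}\label{le:tilt}
For $F$ and $y$ as in Proposition \ref{pr:FJ},
$\ \int_{\partial^*F}\min\{|\nu-(x-y)|^2,1\}\le C\Delta(F)$.
\end{lemma}

\begin{proof}
Let $y=0$. We have $|F|=|B|$ and $\Per F\ge\Per B=\int_B\frac{n-1}{|x|}$. The divergence
theorem therefore gives
\[
C\Delta(F)\ge\frac12\int_{\partial^*F}\Big|\nu-\frac x{|x|}\Big|^2
=\Per F-\int_F\frac{n-1}{|x|}\ge(n-1)\int_{F\triangle B}\Big|\frac1{|x|}-1\Big| .
\]
Let $X(x)=\frac{2x}{1+|x|^2}$. Then $1-X\cdot\nu=\frac{|\nu-x|^2}{1+|x|^2}$, and
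$\div X=f(|x|)$ with $f$ bounded and Lipschitz. In particular
$|f(r)-f(1)|\le C|\frac1r-1|$. Since $\int_B\div X=\Per B$,
\[
\int_{\partial^*F}\frac{|\nu-x|^2}{1+|x|^2}
=\Per F-\Per B+\int(\one_B-\one_F)\big(f(|x|)-f(1)\big)\dd x\le C\Delta(F).
\]
It remains to note that $1+|x|^2\le3+2|\nu-x|^2$.
\end{proof}

The next lemma is the source of the exponent $\frac{2n}{2n+1}$.

\begin{lemma}\label{le:thin}
Given $n,k\ge2$, there exist $p_0,c>0$ such that the following holds. Let
$E_1\subset E_0$ and $E_2\subset E_0\setminus E_1$ be sets of finite perimeter with
\[
|E_1|=\omega_n,\qquad t:=|E_2|>0,\qquad|E_0\setminus E_1|\le kt,\qquad p:=\Per E_2\le p_0 .
\]
Then $\Delta(E_0)+\Delta(E_1)\ge c\,t^2p^{-\frac{n+1}{n-1}}$.
\end{lemma}

\begin{proof}
Set $\delta:=\Delta(E_0)+\Delta(E_1)+t^2$. It is enough to prove, for small $p$, that
\begin{equation}\label{eq:goal}
\delta\ge c\,t^2p^{-\frac{n+1}{n-1}}
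\end{equation}
with $c=c(n,k)$. The term $t^2$ is then absorbed by decreasing $p_0$. By the isoperimetric
inequality $t^{\frac{n-1}n}\le Cp$, so $t^2p^{-\frac{n+1}{n-1}}\le Ct^{\frac{n-1}n}$. We may
thus assume that
\begin{equation}\label{eq:small}
\delta\le\gamma\,t^{\frac{n-1}n}\le C\gamma p,
\end{equation}
where $\gamma=\gamma(n,k)$ is small.

{\it Step 1: a common centre.} Apply Proposition \ref{pr:FJ} and Lemma \ref{le:tilt} to
$E_1$ and, after scaling, to $E_0$. We may assume that the ball associated with $E_1$ is
$B$. The ball $B(y_0,r_0)$ associated with $E_0$ satisfies $0\le r_0-1\le Ct$ and
$|B(y_0,r_0)\triangle B|\le C\sqrt\delta$. As $\delta$ is small, $|y_0|\le C\sqrt\delta$.
Moreover $\Per E_0\le C$ and
\[
x-\nu=r_0\Big(\frac{x-y_0}{r_0}-\nu\Big)+y_0+(r_0-1)\nu .
\]
Consequently
\begin{equation}\label{eq:tilt}
\int_{\partial^*F}\min\{|\nu-x|^2,1\}\le C\delta\qquad\text{for }F=E_0,E_1 .
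\end{equation}

{\it Step 2: localization.} Let $A:=\{\frac12<|x|<2\}$. Outside $A$ we have
$|\nu-x|\ge\frac12$, so $\mathcal H^{n-1}(\partial^*F\setminus A)\le C\delta$. Also
$|B\setminus E_1|\le C\sqrt\delta$ is small. The relative isoperimetric inequalities in
$B_{1/2}$ and outside $B_2$ give
\[
|B_{1/2}\setminus E_1|+|E_0\setminus B_2|\le C\delta^{\frac n{n-1}} .
\]
If $\gamma$ is small, \eqref{eq:small} then yields $|E_2\cap A|\ge t/2$.

{\it Step 3: the radial thickness is concentrated.} For a set $F$ and $\theta\in\S$, let
$h_F(\theta):=\int_{1/2}^2\one_F(r\theta)r^{n-1}\dd r$. The function $h:=h_{E_0}-h_{E_1}$
satisfies
\[
h\ge h_{E_2}\ge0,\qquad \int_\S h\le kt,\qquad\int_\S h_{E_2}\ge t/2 .
\]
By one-dimensional slicing, for a.e.\ $\theta$ with $h_{E_2}(\theta)>0$ the ray
$\{r\theta:r>\frac12\}$ meets $\partial^*E_2$. The radial projection is $2$-Lipschitz outside
$B_{1/2}$. Hence $|\{h_{E_2}>0\}|\le2^{n-1}p$. With $\lambda:=t/(2^{n+1}p)$ and
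$f:=(h-\lambda)_+$ we obtain
\begin{equation}\label{eq:conc}
\int_\S f\ge\frac t4,\qquad|\{f>0\}|\le\frac{kt}\lambda=2^{n+1}kp .
\end{equation}

{\it Step 4: the variation of $h$.} Let $F$ be $E_0$ or $E_1$. For a Borel set
$\Gamma\subset\S$ put $F_\Gamma:=\{x\in A\cap\partial^*F:x/|x|\in\Gamma\}$. We claim that
\begin{equation}\label{eq:BV}
|Dh_F|(\Gamma)\le2\int_{F_\Gamma}|\nu-x|,\qquad
\mathcal H^{n-1}(F_\Gamma)\le C(|\Gamma|+\delta).
\end{equation}
Let $\xi$ be a smooth tangent field on $\S$ and $Y(x)=|x|\xi(x/|x|)$. Since $Y\cdot x=0$, a
radial cut-off contributes nothing to the divergence of $Y$. Therefore
\[
\int_\S h_F\div_\S\xi=\int_{F\cap A}\div Y=\int_{A\cap\partial^*F}Y\cdot(\nu-x),
\]
which proves the first inequality.

For the second, fix $\zeta\in C_c^\infty(0,\infty)$ with $\one_{[1/2,2]}\le\zeta\le1$, and
let $\varphi:\S\to[0,1]$ be smooth. The divergence of $\varphi(x/|x|)\zeta(|x|)x$ contains no
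derivative of $\varphi$. Hence $\int_{\partial^*F}\varphi\zeta\,x\cdot\nu\le C\int_\S\varphi$.
By \eqref{eq:tilt}, $x\cdot\nu\ge\frac12$ on $\partial^*F$ outside a set of measure
$C\delta$. It follows that
$\int_{A\cap\partial^*F}\varphi(x/|x|)\le C(\int_\S\varphi+\delta)$. This gives the second
inequality for open $\Gamma$, and then for all $\Gamma$ by outer regularity.

By \eqref{eq:tilt}, \eqref{eq:BV} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Dh}
|Dh|(\Gamma)\le C\sqrt{\delta(|\Gamma|+\delta)} .
\end{equation}

{\it Step 5: conclusion.} Let $\Gamma$ be the union of $\{f>0\}$ and a null set carrying the
singular part of $Dh$. We have $|Df|\le|Dh|$ as measures, and the approximate gradient of
$f$ vanishes a.e.\ on $\{f=0\}$. Hence $|Df|(\S)\le|Dh|(\Gamma)\le C\sqrt{\delta p}$, by
\eqref{eq:small}, \eqref{eq:conc} and \eqref{eq:Dh}. For small $p$, the function $f$
vanishes on at least half of $\S$. H\"older's inequality and the Sobolev--Poincar\'e
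inequality in $BV(\S)$, with exponent $\frac{n-1}{n-2}$ (or $\infty$ if $n=2$), give
\[
\frac t4\le\int_\S f\le C|\{f>0\}|^{\frac1{n-1}}|Df|(\S)\le Cp^{\frac1{n-1}}\sqrt{\delta p} .
\]
Squaring, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:def}]
By scaling, assume $|E_1|=\omega_n$, and let $t:=|E_2|$. Since $\eta\le1$, we have
$v_1\le\omega_n$, $v_2\le t$ and $|E_0\setminus E_1|\le kv_2\le k\min\{t,\omega_n\}$. It
suffices to bound the left-hand side from below by a multiple of one of
\[
t^{\frac{n-1}n}L,\qquad t^{\frac{2n}{2n+1}}L^{\frac n{2n+1}}(L')^{\frac{n+1}{2n+1}},\qquad
L',\qquad\min\{L,L'\}.
\]
Put $q:=Q(E_2)$. By Lemma \ref{le:thin} there is $q_0>0$ such that
$\Delta(E_0)+\Delta(E_1)\ge ct^2q^{-\frac{n+1}n}$ whenever $q\le q_0$.

{\it Case 1: $q\le q_0$ and $q\le2t$.} Then $\Delta(E_0)+\Delta(E_1)\ge ct^{\frac{n-1}n}$.

{\it Case 2: $2t<q\le q_0$.} Then $\Delta(E_2)\ge q/2$, and the left-hand side is at least
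\[
c\big(Lt^2q^{-\frac{n+1}n}+L'q\big)\ge
c\big(Lt^2q^{-\frac{n+1}n}\big)^{\frac n{2n+1}}(L'q)^{\frac{n+1}{2n+1}}
=c\,t^{\frac{2n}{2n+1}}L^{\frac n{2n+1}}(L')^{\frac{n+1}{2n+1}} .
\]

{\it Case 3: $q>q_0$ and $t\le q_0/2$.} Then $\Delta(E_2)\ge q_0/2$.

{\it Case 4: $t>q_0/2$.} We claim that $\sum_{j=0}^k\Delta(E_j)\ge c$, provided that $k=2$ or
$\eta$ is small. Otherwise there is a sequence of configurations whose deficits tend to
zero, with $\eta=1$ if $k=2$ and $\eta\to0$ if $k\ge3$. By Proposition \ref{pr:FJ}, after
translating and passing to a subsequence, the sets $E_j$ converge in $L^1$ to open balls of
radii $r_j\ge0$, with $r_1,r_2>0$. The balls with $j\ge1$ are disjoint and are contained in
the ball with $j=0$.

If $k=2$, this forces $r_0^n\ge(r_1+r_2)^n\ge r_1^n+r_2^n+2\min\{r_1,r_2\}^n$. But the
hypothesis gives $r_0^n\le r_1^n+r_2^n+\min\{r_1,r_2\}^n$. If $k\ge3$, then
$r_0^n=\sum_{j\ge1}r_j^n$, so the closures of the small balls cover the large one. This is
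impossible, since each of them contains at most one point of its boundary.
\end{proof}

\section{Upper bounds}\label{se:UB}

By \eqref{eq:power}, $\alpha_{ik}\ge\min\{\alpha_{ij},\alpha_{jk}\}$. So for each $s\ge0$
the relation ``$i=j$ or $\alpha_{ij}>s$'' is an equivalence relation, and $\cT$ is the set
of all classes of these relations. Put $\alpha_I:=\min_{i,j\in I}\alpha_{ij}$. The
\emph{children} of a cluster are its maximal proper subclusters. We add a root $*$, with
$\alpha_*=0$, whose children are the maximal clusters. If $J$ and $J'$ are distinct children
of $I$, then $|a_J-a_{J'}|\simeq\ep^{\alpha_I}$. Every child $J$ of $I$ has
$\ell_J=\alpha_J-\alpha_I$. In particular,
\begin{equation}\label{eq:tele}
\sum_{I\in\cT}\ell_Iv_I=\sum_i\alpha_{ii}v_i .
\end{equation}

Given a nested family, extend each $w_I$ to an embedding of $(1+2\kappa)\overline B$ into
$\Omega'$. We take $\kappa>0$ so small that these larger images are disjoint for disjoint
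clusters, and that $w_J((1+2\kappa)\overline B)\subset w_I(B)$ for $J\subsetneq I$. We then
set
\[
U:=\bigcup_Iw_I\big((1+\kappa)\overline B\big),\qquad G:=U\setminus\bigcup_iw_i(B),\qquad
\Sigma:=\bigcup_I\Big(w_I(\S)\cup w_I\big((1+\kappa)\S\big)\Big).
\]
The compact set $G$ is the gap that has to be collapsed.

\subsection{Proof of Theorem \ref{th:UB}}

We need three lemmas, which are proved in Section \ref{se:aux}. The first concerns
integration along a unit vector $e$, the device behind Knothe's map \cite{Kn}:
\[
Kf(y):=\int_{-\infty}^0f(y+se)\dd s .
\]

\begin{lemma}\label{le:K}
Let $\cP$ consist of at most $N$ hyperplanes whose unit normals satisfy
$|\nu\cdot e|\ge\beta>0$. If $f$ vanishes outside $\Omega'$, then $\partial_eKf=f$ and
$\|Kf\|_{W^{1,\infty}}\le C(N,\beta,\Omega')\|f\|_\cP$. If moreover $f$ is constant on
cells, then $Kf$ is piecewise affine for a family of at most $C(N)$ hyperplanes.
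\end{lemma}

\begin{lemma}\label{le:Moser}
Let $V$ be a bounded connected open set, $T_1,\dots,T_N$ disjoint open convex subsets of
$V$, and $\Lambda>1$. Let $f_0,f_1:V\to[\Lambda^{-1},\Lambda]$ have the same integral, be
$\Lambda$-Lipschitz on each $T_l$, and equal $1$ a.e.\ outside $\bigcup_lT_l$. Then some
tame map, equal to $\id$ outside $V$, transports $f_0$ to $f_1$. Its Lipschitz constant is
bounded in terms of $V$, the $T_l$ and $\Lambda$.
\end{lemma}

\begin{lemma}\label{le:flat}
Suppose that $W<\infty$, and let $\gamma>0$. There exist a nested family $(w_I)$ and a
number $\kappa$ as above, a tame map $M$ equal to $\id$ outside a compact subset of
$\Omega'$, a unit vector $e$, a finite family $\cP$ of hyperplanes not parallel to $e$, and
$\chi\in C_c^\infty(\Omega')$, such that:
\begin{enumerate}[i)]
\item $M^{-1}$ is piecewise smooth for $\cP$, and $M(\Sigma)\subset\bigcup\cP$;
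\item $|M(w_i(B))|=v_i$ for all $i$;
\item $\chi=1$ near $M(U)$, and $k:=K\one_{M(G)}$ satisfies $|k|\,|\nabla\chi|\le\frac14$;
\item $\sum_I\ell_I\,\cJ\big((\id-ke)\circ M\circ w_I\big)\le W+\gamma$.
\end{enumerate}
\end{lemma}

The map $\id-ke$ has Jacobian $0$ on $M(G)$ and $1$ elsewhere. So iv) says that the gap can
be closed completely at a small cost.

\begin{proof}[Proof of Theorem \ref{th:UB}]
{\it Step 1: $W$ is finite.} Since $\sum_iv_i<|\Omega'|$, (F2) gives a smooth embedding of
the closed unit cube into $\Omega'$ with constant Jacobian $\sum_iv_i$. Order the indices so
that every cluster is an interval, and cut the cube into parallel slabs with volumes
proportional to the $v_i$. Each cluster corresponds to a box. Exhaust these boxes by (F3),
treating smaller clusters first. This bounds $W_\eta$ independently of $\eta$.

Now fix $\gamma>0$ and the objects given by Lemma \ref{le:flat}. It suffices to construct
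test maps along a subsequence of an arbitrary sequence $\ep\to0$.

{\it Step 2: parametrization of the reference configuration.} Put $w_*=g$, $D_*=\Omega$,
$a_*=0$, $\rho_*=1$, and $D_I=B$ for $I\in\cT$. For a child $J$ of $I\in\cT\cup\{*\}$, let
$z_{J,\ep}:=(a_J-a_I)/\rho_I$. Along a subsequence these points converge, and the children
of $I$ have distinct limits in $D_I$.

Let $\sigma>0$ be small. There are diffeomorphisms $f_{I,\ep}$ of $\overline D_I$, equal to
$\id$ in a fixed neighbourhood of $\partial D_I$, such that for every child $J$ of $I$
\[
f_{I,\ep}\circ w_I^{-1}\circ w_J\big((1+\kappa)x\big)=z_{J,\ep}+\sigma x
\qquad\text{for $x$ near }\overline B .
\]
To obtain them, apply (F1) with the limits of the $z_{J,\ep}$, and compose with cut-off
translations. In this way $f_{I,\ep}$ converges smoothly to a diffeomorphism as $\ep\to0$.
For a singleton we take $f_{I,\ep}=\id$.

If $J$ is a child of $I$, set $\hat R_J:=\sigma\rho_I$. Then
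$\log(\hat R_J/\rho_J)=\ell_J|\log\ep|+O(1)$ for fixed $\sigma$. The hypersurface $\Sigma$
divides $\overline{\Omega'}$ into the pieces
\[
P_I:=w_I(\overline D_I)\setminus\bigcup_{J\text{ child of }I}w_J((1+\kappa)B)\quad
(I\in\cT\cup\{*\}),\qquad C_I:=w_I(\{1\le|x|\le1+\kappa\})\quad(I\in\cT).
\]
Define $\Phi_\ep:=a_I+\rho_If_{I,\ep}\circ w_I^{-1}$ on $P_I$. On $C_I$, define
\[
\Phi_\ep\big(w_I((1+\kappa s)\theta)\big):=a_I+\big((1-s)\rho_I^n+s\hat R_I^n\big)^{1/n}\theta,
\qquad s\in[0,1],\ \theta\in\S .
\]
The definitions agree on $\Sigma$. For small $\ep$ they give a bi-Lipschitz homeomorphism
$\Phi_\ep:\overline{\Omega'}\to\overline\Omega$. It equals $g^{-1}$ near $\partial\Omega'$
and maps $w_i(B)$ onto the hole $B(a_i,\ep_i)$.

Let $j_\ep:=\det D(\Phi_\ep\circ M^{-1})$. For $I\in\cT$, the Jacobian of
$\Phi_\ep\circ w_I$ is
\[
\rho_I^n\det Df_{I,\ep}\quad\text{on }w_I^{-1}(P_I),\qquad
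\frac{\hat R_I^n-\rho_I^n}{n\kappa|x|^{n-1}}\quad\text{on }w_I^{-1}(C_I).
\]
Here $\rho_I\to0$ and $\hat R_I\le\sigma$. By i), for small $\ep$ we therefore have
$\|j_\ep\one_{M(G)}\|_\cP\le C\sigma^n$, with $C$ independent of $\sigma$.

{\it Step 3: definition of the map.} Let $F_i:=M(w_i(B))$, and let
$V:=\Omega'\setminus M(U)$, which is connected. Set
\[
h_\ep:=(j_\ep-1)\one_{M(G)}+\sum_i\frac{\omega_n\ep_i^n}{v_i}\one_{F_i},\qquad
N_\ep:=\id+\chi\,(Kh_\ep)\,e .
\]
By Step 2 and Lemma \ref{le:K}, for small $\ep$,
\begin{equation}\label{eq:Kh}
\|Kh_\ep+k\|_{W^{1,\infty}}\le C\sigma^n,
\end{equation}
with $C$ independent of $\sigma$. By iii), if $\sigma$ is small,
\[
\det DN_\ep=1+\partial_e(\chi Kh_\ep)=
\begin{cases}
j_\ep&\text{in }M(G),\\
1+\omega_n\ep_i^n/v_i&\text{in }F_i,\\
1+(\partial_e\chi)Kh_\ep\in[\frac12,\frac32]&\text{elsewhere.}
\end{cases}
\]
Thus $N_\ep$ maps each line parallel to $e$ onto itself, with slope bounded away from zero
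for fixed $\ep$. The same is true of every map on the segment from $\id$ to $N_\ep$. So
$N_\ep$ is tame. It equals $\id$ outside the support of $\chi$, and it is Lipschitz
uniformly in $\ep$.

By ii) and the identity $|\Omega'|=|\Omega|+\sum_iv_i$,
\[
\int_V\det DN_\ep=|\Omega'|-\int_{M(G)}j_\ep-\sum_i(v_i+\omega_n\ep_i^n)
=|\Omega_\ep|-\int_{M(G)}j_\ep=\int_Vj_\ep .
\]
On $V$, for fixed $\sigma$, both $j_\ep$ and $\det DN_\ep$ are bounded above and away from
zero, and are Lipschitz on cells, uniformly in $\ep$. Both equal $1$ in a fixed
neighbourhood of $\partial\Omega'$. After subdividing the cells we may apply Lemma
\ref{le:Moser}. It gives uniformly Lipschitz tame maps $\phi_\ep$, equal to $\id$ outside
$V$, that transport $j_\ep$ to $\det DN_\ep$ in $V$. We define
\[
u_\ep:=N_\ep\circ\phi_\ep\circ M\circ\Phi_\ep^{-1}.
\]

This is an orientation-preserving bi-Lipschitz homeomorphism of $\overline\Omega$ onto
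$\overline{\Omega'}$, so it satisfies INV. It equals $g$ on $\partial\Omega$. By the chain
rule $\det Du_\ep=1$ a.e.\ in $\Omega_\ep$. The $i$-th cavity is $N_\ep(F_i)$, which has
volume $v_i+\omega_n\ep_i^n$.

The map $u_\ep$ is also smoothable. Indeed, $N_\ep\circ\phi_\ep\circ M$ is tame, and
$\Phi_\ep$ is smooth away from $\Sigma$. Near $\S$ and $(1+\kappa)\S$, the map
$\Phi_\ep\circ w_I-a_I$ is radial, with an increasing bi-Lipschitz profile that can be
mollified. Hence $u_\ep$ is a uniform and strong $W^{1,n}$ limit of smooth embeddings of
$\overline\Omega$. Their images can be brought inside $\Omega'$ by (F4).

{\it Step 4: evaluation of the energy.} Fix $\sigma$. On $\Phi_\ep(P_I)$, which has volume
at most $C\rho_I^n$, we have $|Du_\ep|\le C(\sigma)/\rho_I$. So these regions contribute
$O(1)$ to the energy.

On $\Phi_\ep(C_I)=\{\rho_I\le|x-a_I|\le\hat R_I\}$ we have
$u_\ep(a_I+r\theta)=y_\ep(s(r),\theta)$, where
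\[
y_\ep(s,\theta):=N_\ep\circ M\circ w_I((1+\kappa s)\theta),\qquad
s(r):=\frac{r^n-\rho_I^n}{\hat R_I^n-\rho_I^n}\le\frac{r^n}{\hat R_I^n} .
\]
Define $y_0$ in the same way, with $\id-ke$ in place of $N_\ep$. Then $y_0$ is a fixed
Lipschitz map, and $\Lip(y_\ep-y_0)\le C\sigma^n$ by \eqref{eq:Kh}. Also
$r|\partial_ru_\ep|\le C(r/\hat R_I)^n$. Therefore
\begin{equation}\label{eq:collar}
\cE(u_\ep;\Phi_\ep(C_I))\le\int_{\rho_I}^{\hat R_I}
\Big(\cJ\big(y_0(s(r),\cdot)\big)+C\sigma^n+C\frac{r^n}{\hat R_I^n}\Big)\frac{\dd r}r,
\end{equation}
with $C$ independent of $\sigma$ and $\ep$.

We claim that $\cJ(y_0(s,\cdot))\to\cJ(y_0(0,\cdot))$ as $s\downarrow0$. Enlarge $\cP$ so
that $k$ is affine on cells. For a.e.\ $\theta$, the point $M(w_I(\theta))$ lies on exactly
one hyperplane. Near such a point $M(C_I)$ is a closed half-ball. On it $k$ is affine and
$M^{-1}$ is smooth with invertible derivative. So $y_0$ is $C^1$ near $(0,\theta)$ in
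$[0,1]\times\S$, and the claim follows by dominated convergence.

For each $s_0>0$, the set $\{r:s(r)\ge s_0\}$ has bounded measure for $\frac{\dd r}r$. Hence
\eqref{eq:collar} and iv) give
\[
\limsup_{\ep\to0}\frac{\cE(u_\ep;\Omega_\ep)}{|\log\ep|}\le W+\gamma+C\sigma^n .
\]
We let $\sigma\to0$ and then $\gamma\to0$.
\end{proof}

\subsection{The case of two cavities: proof of Corollary \ref{co:sharp}}

The lower bound follows from Theorem \ref{th:two}, because $L_j=\ell_j|\log\ep|+O(1)$. For
the upper bound, by Theorem \ref{th:UB} and \eqref{eq:tele}, we must estimate
$X:=W-\sum_I\ell_Iv_I$. By scaling, let $v_1=\omega_n$ and $v_2=t\omega_n$. Put
$\ell:=\min\{\ell_0,\ell_1\}$.

We give three families, all of which fit in any neighbourhood of a closed ball of radius
$2$. In each of them at most one of $w_0,w_1$ is not a similarity, and we choose it to be
the one with weight $\ell$. A similarity satisfies $\cJ(w)=|w(B)|$. Strict nesting is
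obtained by dilating or shrinking the sets by an arbitrarily small amount.

{\it a) The lens.} Let $C_0t^{1/n}\le b\le1$. Take a smooth function $h\ge0$ on $\S$ with
mean $t$, positive exactly on a geodesic ball of radius $b$, and such that
$h+b|\nabla h|\le Ctb^{1-n}$. If $C_0=C_0(n)$ is large, this bound is at most $b/2$. Define
$q_0,q_1>0$ on $\S$ by $q_0^n-q_1^n=h$ and by either $q_1\equiv1$ or $q_0^n\equiv1+t$. The
radial graphs $w_j(\theta)=q_j(\theta)\theta$, $j=0,1$, enclose the volumes $v_1+v_2$ and
$v_1$. Since $|D_\tau w_j|^2=(n-1)q_j^2+|\nabla q_j|^2$,
\[
\cJ(w_j)-|w_j(B)|\le C\int_\S|\nabla q_j|^2\le Ct^2b^{-n-1}.
\]
Let $\exp$ be the exponential map of $\S$ at the centre of the geodesic ball. The open
region between the graphs is the diffeomorphic image of $\{|x'|<1\}\times(0,1)$ under
\[
(x',s)\mapsto\big((1-s)q_1(\theta)+sq_0(\theta)\big)\theta,\qquad\theta=\exp(bx').
\]
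This map is $Cb$-Lipschitz. By (F3) the region is exhausted by embeddings $w_2$ with
$\cJ(w_2)\le Cb^n$. Thus
\begin{equation}\label{eq:lens}
X\le C\big(\ell\,t^2b^{-n-1}+\ell_2b^n\big).
\end{equation}

{\it b) The shell.} Use the same formulas with $h\equiv t$ and $b=\pi$. Both graphs are
spheres, and the cylinder parametrizes the shell between them minus a segment. Hence
$X\le C\ell_2$.

{\it c) The ball.} Let the second cavity be a ball of radius $r=t^{1/n}$. Make it tangent,
at the north pole, either to $B$ from outside or to $B_{(1+t)^{1/n}}$ from inside. In the
first case $w_1(B)=B$, and $w_0(B)$ has to approximate the union of the two balls. In the
second case $w_0(B)$ is the large ball, and $w_1(B)$ has to approximate their difference.

In either case we round off the cusp in an arbitrarily small neighbourhood of the contact
point. This gives a smooth surface of revolution. Its profile follows the large semicircle
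from the south pole, makes a short turn, and follows the small semicircle back to the axis.
Parametrize the profile by $\vartheta\in[0,\pi]$, as follows. For $\vartheta\le\pi-r$, let
$\vartheta$ be the angle from the south pole on the large circle. The rest of the profile has
length at most $Cr$. Traverse it with a smooth positive speed that is at most $C$ and is
constant near $\pi$.

On $[\pi-r,\pi]$ the distance to the axis is at most $C(\pi-\vartheta)\le C\sin\vartheta$.
So the resulting axisymmetric map $w$ on $\S$ is $C$-Lipschitz, and it is a dilation outside
a cap of radius $r$. Hence $\cJ(w)\le\omega_n(1+t)+Cr^{n-1}$. The map $w$ extends to an
embedding of $\overline B$. Indeed, the doubled profile is isotopic to a circle through
symmetric Jordan curves (use $z\mapsto f(sz)/s$, with $f$ a symmetric Riemann map and the
origin placed at $f(0)$). We rotate these curves and apply the isotopy extension theorem.
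We conclude that $X\le C\ell\,t^{\frac{n-1}n}$.

Finally, let $b:=(t^2\ell/\ell_2)^{\frac1{2n+1}}$. The middle term in \eqref{eq:I} equals
$\ell_2b^n=\ell t^2b^{-n-1}$. If $C_0t^{1/n}\le b\le1$, a multiple of it bounds $X$ by
\eqref{eq:lens}. The same follows from b) if $b>1$, and from c) if $b<C_0t^{1/n}$. Together
with b) and c), this gives $X\le C\cI(v_1,v_2;\ell,\ell_2)$. \qed

\subsection{Proof of the preliminary lemmas}\label{se:aux}

\begin{proof}[Proof of Lemma \ref{le:K}]
The line $s\mapsto y+se$ crosses the $l$-th hyperplane at a time $s_l(y)$, which is an
affine and $\beta^{-1}$-Lipschitz function of $y$. So $y+se$ and $y'+se$ lie in the same
cell except for $s$ in a set of measure at most $N|y-y'|/\beta$. This gives the estimate.
If $f$ is constant on cells, then $Kf$ is affine wherever the order of
$0,s_1(y),\dots,s_N(y)$ is fixed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:Moser}]
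We first extend (F2) to a bounded open convex set $T$, by mapping $T$ to a ball in a
volume-preserving way (cf.\ \cite{FP}). Assume $0\in T$, let $q$ be the radial function of
$T$, and let $\varrho^n=\fint_\S q^n$. Let $\psi:\S\to\S$ be the map of (F2) that transports
$q^n$ to the constant $\varrho^n$. Then $\Xi(rq(\theta)\theta):=r\varrho\,\psi(\theta)$
preserves volume and maps $T$ onto $B_\varrho$. It is a composition of two flows of
$1$-homogeneous Lipschitz fields, so it is tame. Conjugate by $\Xi$ the map given by (F2) in
$B_\varrho$, extended by the identity. This proves the lemma when $V=T_1=T$.

In general, choose $\beta_l\in C_c^\infty(T_l)$ with $0\le\beta_l\le1$ and
$\int\beta_l\ge(1-\frac1{2\Lambda})|T_l|$. For $i=0,1$ let
\[
\tilde f_i:=1+\sum_l\frac{\int_{T_l}(f_i-1)}{\int\beta_l}\,\beta_l .
\]
These functions are smooth, with uniform bounds, and
$\tilde f_i\ge1-\frac{1-1/\Lambda}{1-1/(2\Lambda)}>0$. By the convex case, applied in each
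$T_l$, we can transport $f_0$ to $\tilde f_0$ and $\tilde f_1$ to $f_1$. We transport
$\tilde f_0$ to $\tilde f_1$ by (F2), in a smooth connected subdomain of $V$ that contains
the supports of the $\beta_l$.
\end{proof}

Lemma \ref{le:flat} rests on the possibility of flattening a set of small volume by a
$1$-Lipschitz map close to the identity. We claim no novelty for this principle. For
compact null sets it is stated by G\'asp\'ar \cite[Corollary~1.15]{Ga}. We need a
quantitative version with a monotone, piecewise affine map. We prove it by a contact-set
argument of Alexandrov type.

\begin{lemma}\label{le:collapse}
Let $G\subset\R^n$ be compact, with $3^n|G|<\omega_n\delta^n$. There is a piecewise affine
map $\Psi:\R^n\to\R^n$ such that $|\Psi(G)|=0$, $|\Psi-\id|\le\delta$, and
\begin{equation}\label{eq:firm}
|\Psi(x)-\Psi(x')|^2\le(\Psi(x)-\Psi(x'))\cdot(x-x')\qquad\text{for all }x,x'.
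\end{equation}
\end{lemma}

\begin{proof}
Take a bounded open set $O\supset G$ with $3^n|O|=\omega_n\delta^n$. By Brenier's theorem
\cite{Br}, there is a convex function $\psi$ whose gradient pushes $3^n\one_O\dd x$ forward
to $\one_{B_\delta}\dd x$. On $O$ we can write $\psi(x)=\sup_{l\ge1}(p_l\cdot x+c_l)$ with
$|p_l|\le\delta$. We use this formula to define $\psi$ on all of $\R^n$.

Call $x$ a \emph{contact point} of a convex function $\varphi$ if, for some $p$,
\[
\varphi(z)\le\varphi(x)+p\cdot(z-x)+\tfrac12|z-x|^2\qquad\text{for all }z .
\]
By convexity we then have $p=\nabla\varphi(x)$, and $|\nabla\varphi-p|\le2r$ a.e.\ in
$B(x,r)$. A contact point of $\psi$ in $O$ would thus give $3^n|B_r|\le|B_{2r}|$ for small
$r$, which is false.

The functions $\psi_N(x):=\max_{l\le N}(p_l\cdot x+c_l)$ are $\delta$-Lipschitz and converge
to $\psi$ locally uniformly. So a limit of contact points of the $\psi_N$ is a contact point
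of $\psi$. Since $G$ is compact, we can fix $N$ such that $\psi_N$ has no contact point in
$G$. Let
\[
f(y):=\max_z\big(\psi_N(z)-\tfrac12|z-y|^2\big)
=\max_{l\le N}\big(p_l\cdot y+c_l+\tfrac12|p_l|^2\big),\qquad\Psi:=(\id+\partial f)^{-1}.
\]
As the proximal map of a polyhedral convex function, $\Psi$ is piecewise affine and
satisfies \eqref{eq:firm}; see \cite[Chapter~12]{RW}. Also
$x-\Psi(x)\in\partial f(\Psi(x))\subset\overline B_\delta$.

Suppose that $f$ is differentiable at $y=\Psi(x)$. Then $x=y+p_l$ for an index $l$ that
attains the maximum. So, for every $z$,
\[
\psi_N(z)-\tfrac12|z-y|^2\le f(y)=p_l\cdot x+c_l-\tfrac12|x-y|^2\le\psi_N(x)-\tfrac12|x-y|^2 .
\]
This says that $x$ is a contact point of $\psi_N$. Hence $\Psi(G)$ lies in the null set
where $f$ is not differentiable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:flat}]
{\it Step 1: a minimizing sequence.} Take nested families $(w_I^j)$ with volume errors at
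most $1/j$ and $\sum_I\ell_I\cJ(w_I^j)\to W$. Compose them with the flow of (F4) at time
$j^{-1/(2n)}$, and choose $\kappa_j$ small. The energies still tend to $W$, the volumes tend
to the $v_I$, and
\[
|G^j|\le C/j,\qquad b_j:=\dist(U^j,\partial\Omega')\ge cj^{-1/(2n)} .
\]
Since $\ell_{\{i\}}>0$, the sets $w_i^j(B)$ have bounded perimeter. We may assume that they
converge in $L^1$ to disjoint sets $F_i^\infty\subset\Omega'$ of volumes $v_i$.

We shall restore the volumes by Almgren's method (see \cite[Chapter~29]{Ma}). The linear map
$X\mapsto(\int_{F_i^\infty}\div X)_i$, defined on continuous piecewise affine fields with
compact support in $\Omega'$, is onto $\R^m$. Otherwise a nontrivial combination of the
$\one_{F_i^\infty}$ would be constant in $\Omega'$, which is impossible because $v_i>0$ and
$\sum_iv_i<|\Omega'|$. Fix such fields $X_l$ with $\int_{F_i^\infty}\div X_l=\delta_{il}$.
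For $Z=\id+\sum_ls_lX_l$ and small $s$, the volume $|Z(F)|=\int_F\det DZ$ is a polynomial in
$s$ whose coefficients are $L^1$-continuous in $F$. The implicit function theorem gives:
\begin{itemize}
\item[($*$)] if $\sum_i|F_i\triangle F_i^\infty|$ is small, there is such a $Z$ with
$|Z(F_i)|=v_i$ for all $i$, and $s$ tends to $0$ with $\sum_i|F_i\triangle F_i^\infty|$.
\end{itemize}
From now on $j$ is large and is dropped from the notation. We write $o_j(1)$ for quantities
that tend to $0$ as $j\to\infty$, uniformly in the parameter $\tau$ introduced below.

{\it Step 2: making $\Sigma$ polyhedral.} Let $U_s$ be the $s$-neighbourhood of $U$. Let
$\varphi\in C_c^\infty(\R^n)$ coincide with a signed distance to $\Sigma$ in a tubular
neighbourhood contained in $U_{b/8}$. Let $\zeta$ be a cut-off supported in that
neighbourhood and equal to $1$ near $\Sigma$. Let $\varphi_h$ be the piecewise affine
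interpolant of $\varphi$ on the standard triangulation of mesh $h$, so that
$\varphi_h\to\varphi$ in $W^{1,\infty}$. The map
\[
\Theta:=\id+\zeta\,(\varphi_h-\varphi)\nabla\varphi
\]
is piecewise smooth, equals $\id$ outside $U_{b/8}$, and tends to $\id$ in $W^{1,\infty}$ as
$h\to0$. Near $\Sigma$ we have $\varphi\circ\Theta=\varphi_h$ and $\nabla\varphi_h\ne0$. So,
for small $h$, the set $\Theta^{-1}(\Sigma)$ lies in finitely many hyperplanes. We fix such
an $h$, with $\|\Theta-\id\|_{W^{1,\infty}}\le1/j$.

{\it Step 3: collapsing the gap.} Apply Lemma \ref{le:collapse} to $\Theta^{-1}(G)$ with
$\delta=Cj^{-1/n}$. For large $j$ we have $\delta\le b/8$. For $\tau\in(0,1)$, the map
$\Psi_\tau:=(1-\tau)\Psi+\tau\,\id$ satisfies \eqref{eq:firm} and is strongly monotone. It is
therefore a $1$-Lipschitz piecewise affine homeomorphism of $\R^n$. Its inverse has the form
$\id+Y_\tau$, where $Y_\tau$ is Lipschitz and monotone, and $|Y_\tau|\le\delta$.

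Take $\chi_0\in C_c^\infty(\Omega')$ with $0\le\chi_0\le1$, $\chi_0=1$ on $U_{b/2}$ and
$|\nabla\chi_0|\le4/b$. Let $A_\tau:=\id+\chi_0Y_\tau$. For $s\in[0,1]$, the symmetric part
of $D(\id+s\chi_0Y_\tau)$ is at least $1-4\delta/b\ge\frac12$. So $A_\tau$ is tame. Moreover
\[
A_\tau^{-1}=\Psi_\tau\ \text{ on }U_{b/8},\qquad
\Theta\circ A_\tau=\Theta\circ\Psi_\tau^{-1}-(1-\chi_0)Y_\tau .
\]
The second identity holds because, where $\chi_0\ne1$, both $A_\tau$ and $\Psi_\tau^{-1}$
take values outside $U_{b/8}$. It shows that $\Theta\circ A_\tau$ is piecewise smooth.

On $U$, the map $A_\tau^{-1}\circ\Theta^{-1}$ is $2$-Lipschitz and moves points by at most
$2\delta$. During the linear homotopy from $\id$ to this map, $w_i(\S)$ sweeps a set of
volume at most $C\delta\Per w_i(B)$. Outside that set the degree does not change. Hence the
image of $w_i(B)$ is within $o_j(1)$ of $F_i^\infty$ in $L^1$. Let $Z_\tau$ be the map given
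by ($*$) for these images, and set
\[
M_\tau:=Z_\tau\circ A_\tau^{-1}\circ\Theta^{-1}.
\]
This map is tame and satisfies ii). On $U$ it equals $Z_\tau\circ\Psi_\tau\circ\Theta^{-1}$,
whose Lipschitz constant is at most $1+o_j(1)$. We now fix $j$ so large that
\begin{equation}\label{eq:Mtau}
\sum_I\ell_I\cJ(M_\tau\circ w_I)\le W+\gamma/2\qquad\text{for all }\tau\in(0,1).
\end{equation}
All the $M_\tau$ equal $\id$ outside one compact subset of $\Omega'$ that contains $U$. We
fix $\chi\in C_c^\infty(\Omega')$ equal to $1$ near that set.

{\it Step 4: the limit $\tau\to0$.} The piecewise affine homeomorphisms $\Psi_\tau$ and
$Z_\tau$ have a bounded number of pieces, each with a bounded number of faces. So there are
families $\cP_\tau$, of bounded cardinality, for which $M_\tau$ satisfies i). Along a sequence
$\tau\to0$ their normals converge. Choose $e$ orthogonal to none of the limits. By Lemma
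\ref{le:K}, for small $\tau$ the functions $k_\tau:=K\one_{M_\tau(G)}$ are uniformly
Lipschitz, and piecewise affine for a bounded number of hyperplanes. By the area formula,
\[
|M_\tau(G)|\le C\int_{\Theta^{-1}(G)}\det D\Psi_\tau\longrightarrow
C\int_{\Theta^{-1}(G)}\det D\Psi=0 .
\]
Thus $k_\tau\to0$ in $L^1_{\rm loc}$, and hence locally uniformly. This gives iii) for small
$\tau$.

The functions $q_\tau:=k_\tau\circ Z_\tau\circ\Psi_\tau$ are uniformly Lipschitz and tend to
$0$ locally uniformly. On any line they have at most $N$ affine pieces, with $N$ independent
of $\tau$. Their variation on a segment is therefore at most $2N\sup|q_\tau|$, the supremum
being taken on that segment. By Fubini's theorem, on every fixed hyperplane the tangential
gradient of $q_\tau$ tends to $0$ in $L^1_{\rm loc}$. Being bounded, it also tends to $0$ in
$L^n_{\rm loc}$. Now $\Theta^{-1}\circ w_I$ is a fixed bi-Lipschitz map from $\S$ into
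finitely many hyperplanes. Hence
\[
k_\tau\circ M_\tau\circ w_I=q_\tau\circ\Theta^{-1}\circ w_I\longrightarrow0
\qquad\text{in }W^{1,n}(\S).
\]
Together with \eqref{eq:Mtau}, this gives iv) for $M=M_\tau$ and $\tau$ small.
\end{proof}

\section{Proof of the convergence results}\label{se:limit}

We begin with a remark about the plane.

\begin{lemma}\label{le:Jordan}
Let $n=2$. Let $E_I\subset\Omega'$, $I\in\cT$, be Jordan domains whose boundaries have finite
lengths $p_I$. Suppose that they are nested for nested clusters and disjoint for disjoint
clusters, and that $\big||E_I|-v_I\big|<\eta$. Then
$W_\eta\le\frac1{4\pi}\sum_I\ell_Ip_I^2$.
\end{lemma}

\begin{proof}
Let $f_I:B\to E_I$ be a Riemann map. As $s\uparrow1$, the smooth Jordan domains $f_I(B_s)$
exhaust $E_I$. Their perimeters increase to $p_I$, by the theorem of F.~and M.~Riesz
\cite[Chapter~6]{Po}. Choose $s=s_I$ close to $1$, treating smaller clusters first.
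Parametrize the boundaries with constant speed and extend the parametrizations to
$\overline B$. This gives a competitor for $W_\eta$ with $\cJ(w_I)\le p_I^2/(4\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
By Theorem \ref{th:UB}, only the lower bounds remain. Fix $\eta>0$, let $\ep$ be small, and
let $u$ be a competitor for $\mu_\ep$. We use the annuli $A_I$, $I\in\cT$, of Section
\ref{se:many}, with $R$ fixed and so small that $\omega_nR^n<\eta$. By \eqref{eq:QJ} there
are good radii $r_I\in(\rho_I,R_I)$ such that $u_I:=u(a_I+r_I\,\cdot)|_\S$ satisfies
\[
\cE(u;\Omega_\ep)+\frac{|\Omega|}n\ge\sum_IL_I\cJ(u_I)\ge
\big(|\log\ep|-C(\eta)\big)\sum_I\ell_I\cJ(u_I).
\]
These radii can be chosen outside any given null set. By Proposition \ref{pr:top}, the sets
$E_I:=E(a_I,r_I)$ are nested or disjoint according to the clusters, and
$0<|E_I|-v_I<\eta$. Since $\eta$ is arbitrary, it suffices to prove that
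\begin{equation}\label{eq:last}
\sum_I\ell_I\cJ(u_I)\ge W_\eta .
\end{equation}

{\it i) Suppose that $u$ is smoothable.} Let $u^l\to u$ be the approximating embeddings. By
Fubini's theorem we may pass to a subsequence, and choose the $r_I$, so that
$w_I^l:=u^l(a_I+r_I\,\cdot)$ converges to $u_I$ in $W^{1,n}(\S)$. The convergence is then
also uniform on $\S$. The $w_I^l$ form nested families, and $|w_I^l(B)|\to|E_I|$ by the
integral formula for the volume in Proposition \ref{pr:top}. This gives \eqref{eq:last}.

{\it ii) Suppose that $n=2$.} A $W^{1,2}$ map with positive Jacobian is continuous and maps
null sets to null sets \cite[Chapter~5]{FG}. Extending $u$ by a smooth extension of $g$, we
see that $u$ is continuous up to $\partial\Omega$. The dilatation $|Du|^2/\det Du$ is
integrable, so $u$ is an open map by the theorem of Iwaniec and \v Sver\'ak \cite{IS}. By
INV, $u$ is one-to-one outside a null set \cite[Lemma~3.4]{MS}. It follows that $u$ is
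one-to-one in $\Omega_\ep$. Indeed, the images of two disjoint open sets intersect in an open
set of measure zero, which must be empty.

Thus $u_I(\S)$ is a Jordan curve and $E_I$ is its interior. By the Cauchy--Schwarz
inequality, its length $p_I$ satisfies $p_I^2\le4\pi\cJ(u_I)$.

It remains to check that $E_I\subset\Omega'$. Let $D$ be the set obtained by removing from
$\Omega$ the balls $\overline B(a_I,r_I)$ of the maximal clusters. For
$0\le\varphi\in C_c^\infty(\R^2\setminus\overline{\Omega'})$, the degree formula
\cite[Chapter~5]{FG} gives
\[
0\le\int_D\varphi(u)\det Du=\int\varphi\,\Big(\one_{\Omega'}-\sum_{I\text{ maximal}}\one_{E_I}\Big)
=-\sum_{I\text{ maximal}}\int_{E_I}\varphi .
\]
So the open sets $E_I$ lie in $\overline{\Omega'}$, and hence in $\Omega'$. Lemma
\ref{le:Jordan} now yields \eqref{eq:last}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:bubble}]
Along a minimizing sequence for $W$, the sets $w_I(B)$ have bounded perimeter. A subsequence
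converges in $L^1$ to sets $F_I\subset\Omega'$ of volumes $v_I$. Up to null sets, the $F_i$
are disjoint and $F_I=\bigcup_{i\in I}F_i$. By lower semicontinuity and \eqref{eq:tele},
\begin{equation}\label{eq:lsc}
W\ge\sum_I\ell_IQ(F_I)=\sum_i\alpha_{ii}v_i+\sum_I\ell_I\Delta(F_I).
\end{equation}

{\it i)} The inequality follows from \eqref{eq:lsc}. If equality holds, every $F_I$ is a ball.
As in Case 4 of the proof of Proposition \ref{pr:def}, a ball cannot be divided into finitely
many smaller balls. So all clusters are singletons, which means that $\alpha_{ij}=0$ for
$i\ne j$. Conversely, disjoint open balls in $\Omega'$ give a nested family of similarities
after being slightly shrunk.

{\it ii)} For $c=(c_0,c_1,c_2)\in[0,\infty)^3$, let $\Lambda(c)$ be the infimum of
$\sum_ic_iP_i$ over all pairs $(F_1,F_2)$ as in the statement. As in \cite{BN}, this sum is
the total length of the interfaces, with weight $c_i+c_j$ between regions $i$ and $j$. If all
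$c_i>0$, these weights satisfy the strict triangle inequalities. Lawlor
\cite[Proposition~6.2 and the main theorem]{La} proves that there is then exactly one
standard double bubble with these weights and areas, that it depends continuously on the
weights, and that it is minimizing among piecewise smooth pairs. It is then also minimizing
among pairs of finite perimeter. To see this, approximate such a pair by a polygonal one
\cite{BCG}, and restore the areas by shrinking it slightly and adding two small distant disks.
Let $P(c)$ be the vector of perimeters of this bubble.

The function $\Lambda$ is concave, $1$-homogeneous and upper semicontinuous. Let $c$ maximize
it on $\{c\ge0:\sum_ic_i^2/\ell_i\le1\}$. By the isoperimetric inequality, increasing one
$c_i$ by $s$ increases $\Lambda$ by at least a fixed multiple of $s$. If $c_i$ were $0$, this
would change the constraint only by $O(s^2)$, and rescaling would contradict maximality. So
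all $c_i>0$.

Near $c$, the vector $P(\cdot)$ is a continuous supergradient of $\Lambda$, so it is the
gradient. By Lagrange's rule, $\ell_iP_i(c)=\lambda c_i$ for some $\lambda>0$. Every pair
$(F_1,F_2)$ therefore satisfies
\[
\sum_i\ell_iP_i^2-\sum_i\ell_iP_i(c)^2\ge2\lambda\sum_ic_i\big(P_i-P_i(c)\big)\ge0 .
\]
So this bubble minimizes \eqref{eq:bubble}, and its weights are proportional to the stated
tensions.

By \eqref{eq:lsc}, $W$ is at least the minimum of \eqref{eq:bubble}. Suppose that the bubble
fits in $\Omega'$. Then Lemma \ref{le:Jordan}, applied to its two chambers and to the domain
bounded by its two outer arcs, gives the opposite inequality. The conclusion follows from
Theorem \ref{th:limit}.
\end{proof}

\end{document}
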